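# Scalar conservation laws with bounded flux and measure data: well-posedness and its sharp limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertsch, Smarrazzo, Terracina and Tesei proved that a one-dimensional conservation law with bounded flux is well posed, under a compatibility condition, when the singular part of the datum is a finite sum of Dirac masses. They left general measures open. We prove well-posedness for every signed Radon measure on the line. In dimension $d\ge2$ we prove it whenever the singular part is carried by a set of σ-finite $\mathcal H^{d-1}$ measure. This hypothesis is sharp in the scale of Hausdorff measures: beyond it, a nonnegative measure can be the initial trace of a continuum of Kruzhkov solutions. The same construction gives a smooth Lipschitz flux in the plane with a continuum of nonnegative fundamental solutions.

## 1. Introduction

We study
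$$\partial_tu+\operatorname{div}f(u)=0\quad\text{in }Q=(0,\infty)\times\mathbb R^d,\qquad u(0)=u_0,\tag{1}$$
where $u_0$ is a measure. Except in Theorem D, the flux $f:\mathbb R\to\mathbb R^d$ is $L$-Lipschitz and $|f|\le M$.

Measures are signed and locally finite, and $\rightharpoonup$ denotes convergence against $C_c$. We write $u=u_r\,dx+u_s$ for the Lebesgue decomposition, so $(u-k)^\pm=(u_r-k)^\pm dx+u_s^\pm$ for $k\in\mathbb R$. A family $u(t)$ is identified with the measure $u(t)\,dt$ on $Q$.

### Previous results

Kruzhkov's theory [K], extended by the local $L^1$ contraction, gives an order-preserving continuous semigroup $S_t$ on $L^1_{\rm loc}$. For $d=1$, Liu and Pierre [LP] proved, for a broad class of fluxes, uniqueness of nonnegative function-valued solutions with a given finite measure as initial trace.

For bounded fluxes, singular parts can persist [DS, B1]. The entropy inequalities then do not give uniqueness, because $u_{0s}+S_tu_{0r}$ always satisfies them. Bertsch, Smarrazzo, Terracina and Tesei [B2] found a compatibility condition that gives well-posedness when $d=1$, $u_0\ge0$ and $u_{0s}$ is a locally finite sum of Dirac masses. They state that more general $u_{0s}$ are open.

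The best result I know for this problem is their extension to signed sums of this kind [B3]; see also [B4]. The method cuts the line at the atoms, so it does not apply to a dense set of atoms or to a Cantor measure.

For $d\ge2$, Serre and Silvestre [SS] solved the multidimensional Burgers equation with $L^p$ data and asked about fundamental solutions. Serre [S] showed that its Cauchy problem with datum $\delta_0$ fails at least one of existence, uniqueness and approximability. I know of no general well-posedness theorem for singular data when $d\ge2$.

### New results

Put
$$q(a,b)=\mathbf 1_{\{a>b\}}\,(f(a)-f(b)),\qquad\text{so that}\quad |q(a,b)|\le\min\{2M,\,L(a-b)^+\}.$$

As in [B2, B3], an **entropy solution** is a weakly continuous curve of measures $u(t)$, $t\ge0$, with $u(0)=u_0$, such that $\partial_tu+\operatorname{div}f(u_r)=0$ and, for all $k\in\mathbb R$,
$$\partial_t(u-k)^++\operatorname{div}q(u_r,k)\le0,\qquad \partial_t(u-k)^-+\operatorname{div}q(k,u_r)\le0.\tag{2}$$
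These inequalities are tested with nonnegative functions in $C^1_c([0,\infty)\times\mathbb R^d)$ and include the initial terms $(u_0-k)^\pm$.

We write $u^n\Rightarrow u$ if $(u^n-k)^\pm\rightharpoonup(u-k)^\pm$ for every $k$. Mollifications converge in this sense, by Jensen's inequality and lower semicontinuity.

When $d=1$, the fluxes in (2) have weak one-sided traces at every $x$ (see §4). We call $u$ **compatible** if, for every $k$,
$$\begin{aligned}q(k,u_r)(t,x+)\le0\le q(k,u_r)(t,x-)&\quad\text{for $u_s^+$-a.e. }(t,x),\\ q(u_r,k)(t,x+)\le0\le q(u_r,k)(t,x-)&\quad\text{for $u_s^-$-a.e. }(t,x).\end{aligned}\tag{3}$$
For finitely many atoms this is exactly the condition of [B2, B3].

**Theorem A (all measures on the line).** *Let $d=1$. Every measure $u_0$ is the datum of exactly one compatible entropy solution. Any two compatible solutions satisfy, for concentric open balls,*
$$(u(t)-v(t))^+(B_R)\le(u_0-v_0)^+(B_{R+Lt}).\tag{4}$$
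*If $u_0^n\in L^1_{\rm loc}$ and $u^n_0\Rightarrow u_0$, then for every $t$ we have $S_tu_0^n\Rightarrow u(t)$, and $S_tu^n_0\to u_r(t)$ locally in measure.*

In higher dimensions a singular set need not have sides, so we restate compatibility without traces. For functions $v,w$ set
$$\mathcal K(v,w)=\partial_t(v-w)^++\operatorname{div}q(v,w).$$
Call $z\in L^1_{\rm loc}(Q)$ a **quasi-solution** if there is a measure $\mu_z\ge0$ on $Q$, called a *defect*, with $\mathcal K(z,k)\le\mu_z$ and $\mathcal K(k,z)\le\mu_z$ for all $k$.

We will see that $\mathcal K(z,u_r)$ and $\mathcal K(u_r,z)$ are measures when $u$ is an entropy solution. We call $u$ **admissible** if, for every quasi-solution $z$,
$$\mathcal K(z,u_r)^+\perp u_s^+,\qquad \mathcal K(u_r,z)^+\perp u_s^-.\tag{5}$$
This expresses that $u_r=\pm\infty$ where $u_s^\pm$ lives.

Write $\mathcal H=\mathcal H^{d-1}$. Call a Borel set **thin** if $\mathcal H$ is σ-finite on it. No rectifiability is required.

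**Theorem B (all dimensions).** *If $u_{0s}$ is carried by a thin set, there is exactly one admissible entropy solution. It is continuous in time in local total variation, and its restriction to any $\mathcal H$-null set is constant in time. Any two such solutions satisfy (4).*

*Suppose that $u_{0s}$ is carried by countably many Lipschitz graphs and an $\mathcal H$-null set. Then (5) is equivalent to the analogue of (3): on both sides of each graph, and for all $k$, the inner normal trace of $q(k,u_r)$ is $\le0$ a.e. where $u(t)$ has positive $\mathcal H$-density, and that of $q(u_r,k)$ is $\le0$ a.e. where the density is negative.*

**Theorem C (sharpness).** *Let $d\ge2$ and let $\psi$ be any Hausdorff gauge with $\psi(r)=o(r^{d-1})$ as $r\to0$. There are a bounded Lipschitz flux $f\in C^\infty$ and a compactly supported measure $u_0\ge0$ with $\mathcal H^\psi(\operatorname{supp}u_{0s})=0$, for which (1) has a continuum of nonnegative entropy solutions in $C((0,\infty);L^1)$. Each satisfies $u(t)=S_{t-s}u(s)$ for $0<s<t$, and $u(s)\Rightarrow u_0$ as $s\to0$.*

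These solutions have no singular part for $t>0$, so no condition on the singular part can separate them. The stability statement of Theorem A also fails. With $\psi(r)=r^{d-1}/\log(1/r)$, both failures occur for a singular set of dimension $d-1$.

**Theorem D (fundamental solutions).** *There is a Lipschitz flux $f\in C^\infty(\mathbb R;\mathbb R^2)$ with $f(u)=o(|u|)$ for which (1) has a continuum of nonnegative entropy solutions in $C((0,\infty);L^1(\mathbb R^2))$ with datum $\delta_0$.*

Thus the Liu–Pierre uniqueness theorem does not extend to the plane.

The fluxes in Theorems C and D are constructed for the purpose, and particular fluxes may behave better. We do not claim that mollified data converge to the solution of Theorem B when $d\ge2$.

**Sources of ideas.** Reading compatibility as a boundary condition of the type of [BLN] with infinite data comes from [B2]. Testing against nonconstant functions is in the spirit of [AKR]. The use of primitives goes back to [LP]. The alternation of directions at accumulating times in §5 recalls Depauw's example for linear transport [De].

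## 2. Comparison across thin sets

For $E\subset\mathbb R^d$ write $Q_E=(0,\infty)\times E$. With $\mathcal Ew=\partial_tw+\operatorname{div}f(w)$ we have
$$\mathcal K(v,w)-\mathcal K(w,v)=\mathcal Ev-\mathcal Ew.\tag{6}$$
Replacing $u$ by $-u$ and $f$ by $-f(-\,\cdot)$ exchanges the two signs, so each statement below has a mirror image.

We use the standard cone estimate. Suppose that $A(t)\ge0$ are measures, $|G|\,dx\le LA$, and $\partial_tA+\operatorname{div}G\le\mu$ with $\mu\ge0$. Testing with nonincreasing functions of $|x|+Lt$ gives, for $s<t$ outside a null set,
$$A(t)(B_R)\le A(s)(B_{R+L(t-s)})+\mu([s,t]\times\mathbb R^d).\tag{7}$$

The next two lemmas are variants of known facts; compare [BP] and [CF].

**Lemma 1.** *On an open subset of $Q$, let $v$ and $w$ be extended real functions with $v^+,w^-\in L^1_{\rm loc}$. Suppose $\mathcal K(v,k)\le\mu$ and $\mathcal K(k,w)\le\nu$ for all real $k$, where $\mu,\nu\ge0$ are measures. Then $\mathcal K(v,w)\le\mu+\nu$. In particular $\mathcal K(v,w)$ is a measure.*

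*Proof.* Let $X,Y$ be space-time variables, $\rho_h$ a mollifier, and $\zeta\ge0$ a test function. Use $\zeta(\frac{X+Y}2)\rho_h(X-Y)$ in the first inequality with $k=w(Y)$, and in the second with $k=v(X)$. Infinite values of $k$ give trivial inequalities. Integrate in the other variable and add. The derivatives of $\rho_h$ cancel. As $h\to0$, the left side tends to $\langle\mathcal K(v,w),\zeta\rangle$ and the right side to $\int\zeta\,d(\mu+\nu)$. Only the Lipschitz continuity of $f$ is used. ∎

**Lemma 2.** *There is a constant $c_d$ with the following properties.*

*(a) If $K$ is compact and $\mathcal H(K)<\infty$, there are Lipschitz functions $0\le\eta_l\le1$, equal to $1$ near $K$, with supports shrinking to $K$ and $\limsup\|\nabla\eta_l\|_1\le c_d\mathcal H(K)$.*

*(b) If $\nu=\partial_tA+\operatorname{div}G$ is a measure on $Q$, with $A\in L^1_{\rm loc}$ and $G\in L^\infty$, then $|\nu|\le c_d\|G\|_\infty\,dt\otimes\mathcal H$ on $Q_\Sigma$ for every thin $\Sigma$.*

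*Proof.* (a) Cover $K$ by finitely many open balls centred on $K$, with radii $r_i<1/l$ and $\sum r_i^{d-1}\le C\mathcal H(K)+1/l$. Take the maximum of the usual cutoffs on the doubled balls.

(b) Test with $\beta(t)\eta_l(x)$. Since $K$ is Lebesgue null, the limit gives
$$\Big|\int_{Q_K}\beta\,d\nu\Big|\le c_d\|G\|_\infty\mathcal H(K)\|\beta\|_1.$$
Inner regularity extends this to Borel sets of finite $\mathcal H$ measure. A monotone class argument finishes the proof. ∎

### Structure of entropy solutions

Let $u$ be an entropy solution. Letting $k\to\pm\infty$ in (2) shows, as in [B3], that $u_s^\pm(t)$ is essentially nonincreasing and that $u_s^\pm(t)\le u_{0s}^\pm$ for a.e. $t$. So $\mu_u^\pm=-\partial_tu_s^\pm$ are nonnegative measures on $Q$, and
$$\mathcal K(u_r,k)\le\mu_u^+,\qquad\mathcal K(k,u_r)\le\mu_u^-,\qquad\mathcal Eu_r=\mu_u^+-\mu_u^-.\tag{8}$$
In particular $u_r$ is a quasi-solution.

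Let $\Sigma$ be thin, $\lambda=\mathcal H|_\Sigma$ and $\Lambda=c_dM$. Lemma 2(b), applied to $u(t)-u(s)=-\operatorname{div}\int_s^tf(u_r)$, gives $|u(t)-u(s)|\le\Lambda|t-s|\lambda$ on $\Sigma$. Hence
$$u(t)|_\Sigma=a(t,\cdot)\lambda+\sigma_0,\tag{9}$$
where $a$ is $\Lambda$-Lipschitz in $t$, and $\sigma_0$ is independent of $t$ and carried by an $\mathcal H$-null set.

We say that $u$ is *admissible on $\Sigma$* if, for every quasi-solution $z$,
$$\mathcal K(z,u_r)\le0\ \text{ on }\{a>0\},\qquad\mathcal K(u_r,z)\le0\ \text{ on }\{a<0\}.$$
Both sets are understood as subsets of $Q_\Sigma$. By Lemma 2(b), both measures are absolutely continuous with respect to $dt\otimes\lambda$ on $Q_\Sigma$. So if $\Sigma$ carries $u_{0s}$, admissibility on $\Sigma$ is the same as (5).

### Traces

Let $\Gamma$ be a Lipschitz graph, which is a point if $d=1$. Let $\Omega$ be one of its sides, say $\Omega=\{x_d>\phi(x')\}$. For quasi-solutions $v,w$, multiply $\mathcal K(v,w)$ by $\min\{1,(x_d-\phi)^+/h\}$ and let $h\to0$. This gives
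$$\begin{aligned}\mathcal K_\Omega(v,w)&:=\partial_t\big(\mathbf 1_\Omega(v-w)^+\big)+\operatorname{div}\big(\mathbf 1_\Omega q(v,w)\big)\\&=\mathcal K(v,w)|_{Q_\Omega}+\operatorname{tr}_\Omega q(v,w)\;dt\otimes\mathcal H|_\Gamma.\end{aligned}\tag{10}$$
The formula defines the inner normal trace, and $|\operatorname{tr}_\Omega q(v,w)|\le2M$.

**Lemma 3.** *Let $w$ be a quasi-solution and $P\subset Q_\Gamma$ a Borel set. The following are equivalent.*

*(a) $\operatorname{tr}_\Omega q(k,w)\le0$ a.e. on $P$, for both sides $\Omega$ and all constants $k$.*

*(b) $\operatorname{tr}_\Omega q(z,w)\le0$ a.e. on $P$, for both sides and all quasi-solutions $z$.*

*(c) $\mathcal K(z,w)\le0$ on $P$ for all quasi-solutions $z$.*

*Proof.* On $Q_\Gamma$, the density of $\mathcal K(z,w)$ is the sum of the two traces. So (b) implies (c).

By (10), $z=k\mathbf 1_\Omega+w\mathbf 1_{\Omega^c}$ is a quasi-solution, and $\mathcal K(z,w)=\mathcal K_\Omega(k,w)$. So (c) implies (a).

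Assume (a). Let $\hat w=w$ on $Q_\Omega$ and $\hat w=+\infty$ elsewhere. For all $k$,
$$\mathcal K(k,\hat w)=\mathcal K_\Omega(k,w)\le\nu:=\mu_w|_{Q_\Omega}+2M\,(dt\otimes\mathcal H)|_{Q_\Gamma\setminus P}.$$
Translate $\hat w$ and $\nu$ by $h>0$ in the direction $x_d$, obtaining $\hat w_h$ and $\nu_h$. Lemma 1 gives $\mathcal K(z,\hat w_h)\le\mu_z+\nu_h$. The left side vanishes in a neighbourhood of $Q\setminus Q_\Omega$, so $\mu_z$ can be replaced by $\mu_z|_{Q_\Omega}$. Letting $h\to0$ gives
$$\mathcal K_\Omega(z,w)\le\mu_z|_{Q_\Omega}+\nu.$$
The right side vanishes on $P$, which proves (b). ∎

Lemma 3 and its mirror image prove the second paragraph of Theorem B.

**Proposition 4.** *Let $u,v$ be entropy solutions that are admissible on a thin set $\Sigma$, and suppose that $\Sigma$ carries $v_{0s}$. Then, in $Q$,*
$$\partial_t(u-v)^++\operatorname{div}q(u_r,v_r)=\partial_t(u-v)^-+\operatorname{div}q(v_r,u_r)\le0.$$

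The set $\Sigma$ need not carry $u_{0s}$. This will matter in §4.

*Proof.* The equality is the conservation law for $u-v$. We must show that $\mathcal K(u_r,v_r)+\partial_t(u_s-v_s)^+\le0$. By (8) and Lemma 1,
$$\mathcal K(u_r,v_r)\le\mu_u^++\mu_v^-.\tag{11}$$
Off $Q_\Sigma$ we have $\mu_v^-=0$ and $\partial_t(u_s-v_s)^+=-\mu_u^+$, so the claim holds there.

On $Q_\Sigma$, let $a,a'$ be the densities of $u,v$ in (9). Let $\kappa_1,\kappa_2$ be the densities of $\mathcal K(u_r,v_r)$ and $\mathcal K(v_r,u_r)$ with respect to $dt\otimes\lambda$. By (6) and (8), $\kappa_1-\kappa_2=-\partial_t(a-a')$. We need
$$\kappa_1+\partial_t(a-a')^+\le0\quad\text{a.e.}$$

- Where $a>a'$, the left side equals $\kappa_2$. Here $a>0$ or $a'<0$, and in either case admissibility gives $\kappa_2\le0$.
- Where $a\le a'$ and $(a,a')\ne(0,0)$, the left side equals $\kappa_1$. Here $a'>0$ or $a<0$, so $\kappa_1\le0$.
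- Where $a=a'=0$, the time derivatives vanish a.e., and (11) gives $\kappa_1\le0$. ∎

The proof is local in time, so it also applies on any time interval.

## 3. Proof of Theorem B

### Uniqueness and contraction

Let $\Sigma$ be a thin set carrying $u_{0s}$. By (9), for a.e. $t$,
$$|u_s(t)-u_{0s}|\le\min\{\Lambda t,\,2|a(0,\cdot)|\}\,\lambda.$$
This tends to zero locally in total variation. Then (2) gives
$$\operatorname*{ess\,lim\,sup}_{t\to0}\int\zeta\,|u_r(t)-k|\,dx\le\int\zeta\,|u_{0r}-k|\,dx$$
for all $k$ and all test functions $\zeta\ge0$. Approximating $u_{0r}$ by constants on a fine partition of unity shows that $u_r(t)\to u_{0r}$ in $L^1_{\rm loc}$ as an essential limit.

So the datum is attained in local total variation. Proposition 4 and (7) give (4) for a.e. $t$, and weak continuity gives it for all $t$. Uniqueness follows. The statement about $\mathcal H$-null sets follows from (9).

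### Infinite boundary values on a compact set

**Lemma 5.** *Let $K^+,K^-$ be disjoint compact sets, with union $K$ and $\mathcal H(K)<\infty$. Let $g\in L^1_{\rm loc}$. There are $w\in C([0,\infty);L^1_{\rm loc})$ with $w(0)=g$, and a function $b$ on $Q_K$ with $0\le\pm b\le\Lambda$ on $Q_{K^\pm}$, such that for all $k$*
$$\mathcal Ew=b\,dt\otimes\mathcal H|_K,\qquad\mathcal K(w,k)\le(\mathcal Ew)^+,\qquad\mathcal K(k,w)\le(\mathcal Ew)^-.$$
*Moreover, for every quasi-solution $z$, we have $\mathcal K(z,w)\le0$ on $Q_{K^+}$ and $\mathcal K(w,z)\le0$ on $Q_{K^-}$.*

*Proof.* Let $O_i^\pm$ be the open $r/i$-neighbourhoods of $K^\pm$, with $r$ so small that the closures of $O_1^+$ and $O_1^-$ are disjoint. The function
$$S_t\big(g+n\mathbf 1_{O_i^+}-n'\mathbf 1_{O_{i'}^-}\big)$$
is monotone in each of its four indices. Let $n,n',i,i'\to\infty$, in this order, and call the result $w$. Write $\tilde w$ for any function occurring along the way.

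*Bounds.* Let $\zeta(x)\ge0$ be Lipschitz with compact support. Lemma 1 and Fatou's lemma give
$$\int(\tilde w(t)-S_tg)^+\zeta\,dx\le2Mt\|\nabla\zeta\|_1\qquad\text{if }\zeta=0\text{ on }O_i^+.\tag{12}$$
The mirror bound holds if $\zeta=0$ on $O_{i'}^-$. By monotone convergence, in each of the four limits $\tilde w^\pm$ converges in $L^1_{\rm loc}$ outside the closure of the corresponding neighbourhood of $K^\pm$. Use $\zeta(1-\eta_l)$ in (12) and its mirror image, with $\eta_l$ from Lemma 2(a). Letting $l\to\infty$ last gives, for every such $\zeta$,
$$\int|w(t)-S_tg|\,\zeta\,dx\le C_\zeta\,t.\tag{13}$$

*Comparison.* If $\zeta$ is supported in $O_i^+$, then before any limit is taken,
$$\int(n-\tilde w(t))^+\zeta\,dx\le\int g^-\zeta\,dx+2Mt\|\nabla\zeta\|_1.$$
This bound and its mirror image show that, after the first two limits, $\tilde w=+\infty$ on $Q_{O_i^+}$ and $\tilde w=-\infty$ on $Q_{O_{i'}^-}$.

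At that stage Lemma 1 gives $\mathcal K(z,\tilde w)\le\mu_z$ away from $\overline{O_{i'}^-}$. The left side vanishes on $Q_{O_i^+}$, so we may delete the part of $\mu_z$ on $Q_{K^+}$. The last two limits then give
$$\mathcal K(z,w)\le\mu_z|_{Q\setminus Q_{K^+}}\quad\text{in }Q\setminus Q_{K^-}.\tag{14}$$
The mirror inequality holds as well. This proves the last assertion.

*The source.* For constant $z$ we obtain $\mathcal K(k,w)\le0$ off $Q_{K^-}$ and $\mathcal K(w,k)\le0$ off $Q_{K^+}$. Now $\mathcal K(k,w)=\mathcal K(w,k)-\mathcal Ew$, and $\mathcal K(w,k)\to0$ as $k\to+\infty$. Hence $\mathcal Ew\ge0$ off $Q_{K^-}$. Likewise $\mathcal Ew\le0$ off $Q_{K^+}$.

So $\mathcal Ew$ is a measure carried by $Q_K$, and Lemma 2(b) provides $b$. The bounds on $\mathcal K(w,k)$ and $\mathcal K(k,w)$ follow from the same identity.

*Continuity.* By Lemma 1 and (7),
$$\|w(t)-S_{t-s}w(s)\|_1\le\Lambda\mathcal H(K)(t-s)$$
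for $s<t$ outside a null set. Near any positive time, $w$ is therefore arbitrarily close to a continuous curve, so it has a continuous representative. Continuity at $t=0$ follows from (13). ∎

### Existence

Write $u_{0s}=a_0\lambda+\sigma_0$ as in (9). Adding the constant measure $\sigma_0$ to an admissible solution with datum $u_0-\sigma_0$ gives one with datum $u_0$. So assume $\sigma_0=0$.

Fix $\varepsilon>0$. Choose a compact $K_0\subset\Sigma$ with $\lambda(K_0)<\infty$, and then $\tau>0$, so that
$$\int_{B_{1/\varepsilon}\setminus K_0}|a_0|\,d\lambda<\varepsilon,\qquad\Lambda\tau\lambda(K_0)<\varepsilon.$$
We construct $u^\varepsilon=w^\varepsilon dx+a^\varepsilon\lambda$, starting from $u_{0r}dx+\mathbf 1_{K_0}a_0\lambda$.

Suppose that at time $i\tau$ the density $a^\varepsilon$ vanishes off a compact set $K_i$. Choose compact sets
$$K^\pm\subset K_i\cap\{\pm a^\varepsilon(i\tau)>\Lambda\tau\}$$
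that carry all but $2^{-i}\varepsilon$ of the mass of $|a^\varepsilon(i\tau)|\lambda$ on the two sets on the right. Put $K_{i+1}=K^+\cup K^-$ and reset $a^\varepsilon$ to zero off $K_{i+1}$. On $[i\tau,(i+1)\tau]$, continue $w^\varepsilon$ by Lemma 5 and set $\partial_ta^\varepsilon=-b$.

The density keeps its sign on $K^\pm$ during the step. So Lemma 5 says that $u^\varepsilon$ is an admissible entropy solution between the resetting times. The total mass discarded in $B_{1/\varepsilon}$ is at most
$$\varepsilon+\sum_{i\ge0}\big(\Lambda\tau\lambda(K_i\setminus K_{i+1})+2^{-i}\varepsilon\big)\le4\varepsilon.$$

Apply Proposition 4 and (7) on the common refinement of two time grids. This gives
$$|u^\varepsilon(t)-u^{\varepsilon'}(t)|(B_R)\le4(\varepsilon+\varepsilon')\qquad\text{if }R+Lt\le\min\{1/\varepsilon,1/\varepsilon'\}.$$
So $u^\varepsilon$ converges in local total variation, locally uniformly in time, to some $u=u_r\,dx+a\lambda$. The discarded mass tends to zero. Hence $u$ is continuous in time and is an entropy solution with datum $u_0$.

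To check admissibility, let $z$ be a quasi-solution. Split $\mu_z=\mu'+\mu''$, with $\mu'\ll dt\otimes\lambda$ and $\mu''\perp dt\otimes\lambda$. Put $P_\varepsilon=\{a^\varepsilon>0\}$ and $P=\{a>0\}$. Lemmas 1 and 5 give
$$\mathcal K(z,w^\varepsilon)\le\mu''+\mu'|_{Q\setminus P_\varepsilon}+(\mathcal Ew^\varepsilon)^-.$$
Since $a^\varepsilon\to a$ in $L^1(dt\otimes\lambda)$ on bounded sets, $\mu'|_{P\setminus P_\varepsilon}\to0$ locally. Also, $(\mathcal Ew^\varepsilon)^-$ differs from $-\partial_t((a^\varepsilon)^-\lambda)$ only by discarded mass, so it converges to $\mu_u^-$. Therefore
$$\mathcal K(z,u_r)\le\mu''+\mu'|_{Q\setminus P}+\mu_u^-.$$
The measure $\mu_u^-=-\partial_ta^-\,dt\otimes\lambda$ vanishes on $P$, so the right side is singular to $u_s^+$. This is the first half of (5), and the second is its mirror image. ∎

## 4. Proof of Theorem A

Let $d=1$. Suppose that $G\in L^\infty(Q)$, that $A$ is a measure, and that $\partial_tA+\partial_xG$ is a measure. For $\beta\in C_c^1(0,\infty)$, the function $x\mapsto\int G\beta\,dt$ is locally of bounded variation. Hence $G$ has weak* essential limits $G(\cdot,x\pm)\in L^\infty(0,\infty)$ at every $x$.

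These limits agree for all but countably many $x$. We use jointly Borel versions, obtained by differentiating their time primitives. In (10), the traces on the two sides of a point are $G(x+)$ and $-G(x-)$.

### A chain rule

The next lemma shows that the trace condition is equivalent to a family of distributional inequalities. One implication will give uniqueness, and the other existence.

Let $z(t)$, $t\ge0$, be a weakly continuous curve of measures with $|z_s(t)|\le\sigma$ for a.e. $t$, where $\sigma$ is a fixed singular measure. Let $q^\pm\in L^\infty(Q)$ satisfy
$$|q^\pm|\le Lz_r^\pm,\qquad\partial_tz^++\partial_xq^+=\partial_tz^-+\partial_xq^-=-m\le0.\tag{15}$$
Let $Z(0,\cdot)$ be a primitive of $z(0)$ and put $Z(t)=Z(0)+\int_0^t(q^--q^+)\,ds$. Then $Z_x=z$, and the one-sided limits $Z_\pm(t,x)=Z(t,x\pm)$ are uniformly Lipschitz in $t$.

For $0\le\theta\in C^1(\mathbb R)$ with primitive $\Theta$, set
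$$R_\theta=\partial_t\big(\Theta(Z)_x\big)^\pm+\partial_x\big(\theta(Z)q^\pm\big).$$
This does not depend on the sign, because $\Theta(Z)_t=\theta(Z)(q^--q^+)$.

**Lemma 6.** *$R_\theta\le0$ for all such $\theta$ if and only if, for both choices of sign,*
$$q^\mp(t,x+)\le0\le q^\mp(t,x-)\qquad\text{for $z_s^\pm$-a.e. }(t,x).\tag{16}$$

*Proof.* Let $J$ be a countable set containing the atoms of $\sigma$ and the points where the two traces of $q^+$ or of $q^-$ differ. Off $Q_J$, the function $Z$ is continuous and there are common traces $\bar q^\pm$. Write $z_s(t)=\alpha(t,\cdot)\sigma$ with $|\alpha|\le1$.

*Step 1: $R_\theta$ is a measure, and*
$$R_\theta=-\theta(Z)m+\theta'(Z)D\quad\text{off }Q_J,\qquad D=\bar q^-z_s^+-\bar q^+z_s^-.\tag{17}$$

A subscript $h$ denotes convolution in $x$ with an even mollifier. Then $Z_h\to\bar Z=(Z_++Z_-)/2$ everywhere. The function $Z_h$ is Lipschitz in $t$, and its time derivative is smooth in $x$. So the product rule gives
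$$\partial_t(\theta(Z_h)z^-)+\partial_x(\theta(Z_h)q^-)=-\theta(Z_h)m+\theta'(Z_h)\big[(q^--q^+)_h\,z^-+q^-z_h\big].$$
All terms but the last converge by dominated convergence. In the last term we split $z$ into three parts.

The part $z_r$ contributes, in the limit, $\theta'(Z)(q^-z_r^+-q^+z_r^-)$. This is zero by (15).

The part $z_s|_J$ contributes a measure locally bounded by $C\,dt\otimes\sigma|_J$.

The remaining part, tested with $\zeta$, contributes
$$\int_{J^c}\int\Big[\alpha^-\,\zeta\,\theta'(Z_h)(q^--q^+)_h+\alpha\,\big(\zeta\,\theta'(Z_h)\,q^-\big)_h\Big]\,dt\,d\sigma(x).$$
Fix $x\notin J$. Then $q_h^\pm(\cdot,x)\to\bar q^\pm(\cdot,x)$ weakly* in $L^\infty$. Also $(\zeta\theta'(Z_h))(t,y)\to(\zeta\theta'(Z))(t,x)$ uniformly in $t$ as $h\to0$ and $y\to x$. So the inner integral tends to the integral of
$$\zeta\theta'(Z)\big[\alpha^-(\bar q^--\bar q^+)+\alpha\bar q^-\big]=\zeta\theta'(Z)\big[\alpha^+\bar q^--\alpha^-\bar q^+\big].$$
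Dominated convergence in $x$ produces the term $\theta'(Z)D$.

It remains to replace $\theta(\bar Z)z^-$ by $(\Theta(Z)_x)^-$. By the BV chain rule, the difference is $\sum_{x\in J}\Phi(Z_-,Z_+)\delta_x$, where
$$\Phi(r,s)=\mathbf 1_{\{r>s\}}\Big[\Theta(r)-\Theta(s)-\theta\big(\tfrac{r+s}2\big)(r-s)\Big].$$
Locally $|\nabla\Phi|\le C|r-s|$, and $|Z_+-Z_-|\le\sigma(\{x\})$. So the time derivative of the difference is also locally bounded by $C\,dt\otimes\sigma|_J$. This proves Step 1.

*Step 2: off $Q_J$.* Here (16) says exactly that $D=0$, which gives $R_\theta\le0$. Conversely, suppose that $R_\theta\le0$ for all $\theta$. Taking $\theta(s)=1\pm\sin Ns$ and $\theta(s)=1\pm\cos Ns$ in (17) gives $N|D|\le4m$ for all $N>0$. Hence $D=0$.

*Step 3: on a line $x\in J$.* Testing with tent functions that shrink to $x$ shows that the density of $R_\theta$ on this line is
$$\frac d{dt}\big(\Theta(Z_+)-\Theta(Z_-)\big)^\pm+\theta(Z_+)q^\pm(t,x+)-\theta(Z_-)q^\pm(t,x-).$$
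Where $Z_+>Z_-$, choose the lower sign, so that the derivative vanishes. The values $\theta(Z_+)$ and $\theta(Z_-)$ are independent. Letting $\theta$ range over a countable dense family, we see that the density is nonpositive for all $\theta$ exactly when (16) holds. The case $Z_+<Z_-$ is symmetric.

Almost everywhere on $\{Z_+=Z_-\}$ the derivative vanishes too. There the density is $\theta(Z)$ times that of $R_1=-m$, so it is nonpositive. ∎

### Existence

Let $u_0^n\in L^1_{\rm loc}$ with $u_0^n\Rightarrow u_0$, and put $u^n(t)=S_tu_0^n$. These curves are locally bounded in $L^1$ and equicontinuous against $C^1_c$ functions. Along a subsequence, $u^n(t)\rightharpoonup u(t)$ for all $t$, with $u$ weakly continuous.

We use a classical fact: if $g-k$ has at most $N$ sign changes, then so does $S_tg-k$. It holds for front tracking approximations [Da], because every Riemann fan is monotone, and it is preserved by $L^1_{\rm loc}$ limits.

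*Step 1: $u^n(t)\Rightarrow u(t)$ for every $t$.* Fix $t$ and $k$. Let $\omega^\pm$ be limits of $(u^n(t)-k)^\pm$ along a further subsequence. Since $\omega^+-\omega^-=u(t)-k$, it suffices to prove $\omega^+\wedge\omega^-=0$.

First, $\omega^+\wedge\omega^-$ is purely atomic. Given $R$ and $\varepsilon$, choose disjoint compact sets $C^\pm$ carrying all but $\varepsilon/2$ of $(u_0-k)^\pm$ on $[-R,R]$. Let $O$ be a finite union of open intervals that contains $C^+$ and whose closure misses $C^-$. Put
$$v_0^n=k+(u_0^n-k)^+\mathbf 1_O-(u_0^n-k)^-\mathbf 1_{O^c}.$$
Then $\limsup\|u_0^n-v_0^n\|_{L^1(-R,R)}\le\varepsilon$, and $S_tv_0^n-k$ has a bounded number of sign changes. Along a subsequence, the limits of $(S_tv_0^n-k)^\pm$ therefore overlap at only finitely many points. By the local contraction, the nonatomic part of $\omega^+\wedge\omega^-$ has mass at most $2\varepsilon$ on $\{|x|<R-Lt\}$. So it vanishes.

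Second, $\omega^+$ and $\omega^-$ have no common atom. Take a test function $\zeta\ge0$ with $\zeta(x)=1$, and a large $k'$. The entropy flux $q(u^n,k')$ is bounded and vanishes where $u^n\le k'$. So (2) and Chebyshev's inequality give
$$\int\zeta\,(u^n(t)-k')^+\le\int\zeta\,(u_0^n-k')^++C_{\zeta,t}/k'.$$
Changing $k'$ to $k$ changes $(u^n(t)-k')^+$ by a bounded function, which does not affect atoms of the limit. Hence
$$\omega^+(\{x\})\le\int\zeta\,d(u_0-k')^++C_{\zeta,t}/k'.$$
Let $k'\to\infty$ and then shrink $\zeta$, to get $\omega^+(\{x\})\le u_0^+(\{x\})$. Likewise $\omega^-(\{x\})\le u_0^-(\{x\})$. One of these two bounds is zero.

*Step 2: $u^n(t)\to u_r(t)$ locally in measure.* Let $I$ be a finite union of bounded intervals and $\phi$ a step function. Assume that no endpoint of $I$ and no jump of $\phi$ is an atom of $u(t)$. By Step 1, $\int_I|u^n(t)-\phi|\to|u(t)-\phi|(I)$. Therefore
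$$\limsup_n\int_I|u^n(t)-u_r(t)|\le2\|u_r(t)-\phi\|_{L^1(I)}+|u_s(t)|(I).$$
The right side can be made small with $I$ filling almost all of a given interval. This proves Step 2.

We can now pass to the limit in the equation and in (2), so $u$ is an entropy solution.

*Step 3: compatibility.* Fix $k$. We use Lemma 6 with $z=u-k$, $q^+=q(u_r,k)$ and $q^-=q(k,u_r)$, and with the corresponding objects for $u^n$. Normalize the initial primitives at a point that is not an atom of $u_0$. Then $Z^n(t)\to Z(t)$ in $L^1_{\rm loc}$, with local uniform bounds. Since $u^n$ has no singular part, Lemma 6 gives $R_\theta^n\le0$.

To pass to the limit, we may assume $0\le\theta\le1$. Both $\Theta$ and $\mathrm{id}-\Theta$ are then nondecreasing, so
$$\big(\Theta(Z^n)_x\big)^-+\big((Z^n-\Theta(Z^n))_x\big)^-=(u^n-k)^-,$$
and the same identity holds for $Z$. Each term on the left is lower semicontinuous, and the right side converges by Step 1. Hence each term converges to its counterpart for $Z$.

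Thus $R_\theta\le0$. The converse implication in Lemma 6 gives (3).

### Uniqueness

Let $u$ be any compatible solution with datum $u_0$. Fix $R$ and $\varepsilon$. Form $v_0$ by keeping the atoms of $u_0$ and mollifying the rest. A nonatomic measure has a continuous primitive, so we can arrange that $u_0-v_0$ has a primitive with $|Z(0,\cdot)|\le\varepsilon$ on $(-R,R)$. Fix a compatible solution $v$ with datum $v_0$.

The set $\Sigma$ of atoms of $u_0$ is thin and carries $v_{0s}$. By Lemma 3, both $u$ and $v$ are admissible on $\Sigma$. Proposition 4 gives (15) for
$$z=u-v,\qquad q^+=q(u_r,v_r),\qquad q^-=q(v_r,u_r),\qquad\sigma=|u_{0s}|+|v_{0s}|.$$

We check (16). The traces in (3) are Lipschitz in $k$, so the exceptional set of points $x$ can be chosen independently of $k$. At every other $x$, apply the implication (a)⇒(b) of Lemma 3 and its mirror image. They allow us to replace $k$ by $v_r$ in the condition for $u$, and by $u_r$ in the condition for $v$. Since $z_s^\pm\le u_s^\pm+v_s^\mp$, this gives (16).

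Lemma 6 now yields
$$\partial_t|\Theta(Z)_x|+\partial_x\big(\theta(Z)(q^++q^-)\big)\le0,$$
and the flux is bounded by $L|\Theta(Z)_x|$. Choose $\theta$ vanishing exactly on $[-2\varepsilon,2\varepsilon]$, with $\Theta(0)=0$. For small times, $\Theta(Z)=0$ on $(-R,R)$. By (7), $\Theta(Z)_x=0$ in the cone $|x|<R-Lt$. By (15), $\Theta(Z)_t=0$ there as well. Hence $|Z|\le2\varepsilon$ in the cone.

Let $u'$ be another compatible solution with datum $u_0$, and compare it with the same $v$. We find that $u-u'$ is, in the cone, the $x$-derivative of a function bounded by $4\varepsilon$. Since $R$ and $\varepsilon$ are arbitrary, $u=u'$.

By uniqueness, the whole sequence in the existence proof converges. Finally, (4) follows from the contraction for mollified data and lower semicontinuity. ∎

## 5. Non-uniqueness

We work in the plane. Successive ranges of values of $u$ will stretch the solution alternately in the two coordinate directions, at times accumulating at zero. A shape $Y$ survives all these stretchings but leaves no mark on the initial measure.

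### The flux

Let $e_j=(1,0)$ for odd $j$ and $e_j=(0,1)$ for even $j$. Choose negative powers of two $\ell_j$, $j\ge1$, with $\ell_{j+1}\le2^{-3j-5}\ell_j$. Set
$$t_j=2^{-j^2},\quad c_j=\frac{2\ell_j}{t_j},\quad h_j=\frac{2^{-j}t_j}{\ell_j},\quad m_j=\frac{4^{j+1}\ell_{j+1}}{\ell_{j+2}},\quad\varepsilon_j=\tfrac34\,2^{-j}.$$
Put $k_j=h_1+\dots+h_j$, with $k_0=0$, and
$$N_j=m_1\cdots m_{j-1}=2^{j^2+j-2}\ell_2/\ell_{j+1}.$$
Direct computation gives
$$m_jh_{j+1}\ell_{j+2}=h_j\ell_j,\qquad c_jt_{j+1}+2m_j\ell_{j+2}\le\varepsilon_j\ell_j,\qquad N_jh_j\ell_j\ell_{j+1}=\gamma:=\ell_2/4.\tag{18}$$
Also $h_{j+1}\ge2h_j$, so $\sum c_jk_j\le2\sum c_jh_j=4$. Hence
$$f(u)=-\sum_{j\ge1}c_j\min(u^+,k_j)\,e_j\tag{19}$$
is bounded and Lipschitz. It has a constant slope $V_j$ on $(k_{j-1},k_j)$, and $V_{j+1}-V_j=c_je_j$. We smooth it later.

### The shapes

Identities between sets are understood up to null sets. Fix $\alpha\in[\frac12,1]$ and let $Y=(0,\alpha)\times(0,\frac1{2\alpha})$. This rectangle has area $\frac12$ and lies in the unit square.

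In the coordinates $(x\cdot e_j,\,x\cdot e_{j+1})$, define
$$X_j=(0,1+2^{-j})\times(0,1+2^{-j-1}),\qquad T_j=(0,\varepsilon_j)\times(0,1+2^{-j-1}).$$
With $y_j=2^{-j}e_j+2^{-j-1}e_{j+1}$, put
$$Y_j=\big(X_j\setminus(y_j+(0,1)^2)\big)\cup(y_j+Y).$$
Thus $Y_j$ is an L-shaped frame together with a copy of $Y$. Its sections in either coordinate direction are intervals starting at zero, and
$$Y_j=T_j\cup(\varepsilon_je_j+Y_{j+1}).\tag{20}$$

Let $D_j$ be the linear map with $D_je_j=\ell_je_j$ and $D_je_{j+1}=\ell_{j+1}e_{j+1}$. Define sets $\mathcal A_j$ of $N_j$ points by $\mathcal A_1=\{0\}$ and
$$\mathcal A_{j+1}=\{p+2i\ell_{j+2}e_j:\ p\in\mathcal A_j,\ 0\le i<m_j\}.$$
We call these $m_j$ points the *children* of $p$. The *box* of $p\in\mathcal A_j$ at time $t$ is $p+tV_j+D_jX_j$.

The boxes of the children of $p$ are disjoint. By (18), for $t\le t_{j+1}$ they lie in $p+tV_j+D_jT_j$. By induction, all boxes of one generation are disjoint at time zero. They stay disjoint because they move with the same velocity.

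### An exact solution

We construct $u^Y(t)=\sum_jh_j\mathbf 1_{E_j(t)}$, where
$$\begin{aligned}E_j(t)&=tV_j+\mathcal A_j+D_jT_j&&\text{for }t\le t_{j+1},\\ E_j(t)&=tV_j+\mathcal A_j+D_jY_j&&\text{for }t=t_j,\\ E_{j+1}(t)&=\emptyset&&\text{for }t\ge t_j.\end{aligned}\tag{21}$$
For $t\ge t_1$, the set $E_1$ translates with velocity $V_1$. It remains to define $E_j$ and $E_{j+1}$ during *stage $j$*, the interval $[t_{j+1},t_j]$.

Work in the frame with velocity $V_j$ and origin $p\in\mathcal A_j$. Consider one line through the box of $p$, parallel to $e_j$, with coordinate $s$. For $w=u-k_{j-1}\in[0,h_j+h_{j+1}]$, equation (1) becomes
$$\partial_tw+c_j\,\partial_s(w-h_j)^+=0.\tag{22}$$
At time $t_{j+1}$, the section of $E_j$ in this box is $(0,\varepsilon_j\ell_j)$. The section of $E_{j+1}$ is $F+c_jt_{j+1}$, where $F\subset(0,2m_j\ell_{j+2})$ is a finite union of intervals. Its length is $|F|=m_j\ell_{j+2}r$, where $r$ is the length of the corresponding section of $Y_{j+1}$.

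Let $\xi(t)$ be the unique solution of
$$h_j(\xi-\varepsilon_j\ell_j)=h_{j+1}\,\big|(F+c_jt)\cap(\xi,\infty)\big|.$$
Define the sections of $E_j$ and $E_{j+1}$ to be the two sets in
$$w=h_j\mathbf 1_{(0,\xi(t))}+h_{j+1}\mathbf 1_{(F+c_jt)\cap(0,\xi(t))}.\tag{23}$$
This is an entropy solution of (22), since it has only three kinds of jumps:

- stationary contacts between $0$ and $h_j$;
- contacts of speed $c_j$ between $h_j$ and $h_j+h_{j+1}$;
- a downward jump from $h_j+h_{j+1}$ to $0$, with the Rankine–Hugoniot speed $c_jh_{j+1}/(h_j+h_{j+1})$. It is admissible because the flux in (22) is convex.

By (18), $\xi(t_{j+1})=\varepsilon_j\ell_j$ and $\xi(t)\le(\varepsilon_j+r)\ell_j\le c_jt_j$. So the solution stays in its box, and at time $t_j$ all of $F+c_jt_j$ lies beyond $\xi$. Hence $\xi(t_j)=(\varepsilon_j+r)\ell_j$. By (20), this agrees with (21).

During stage $j$ the sets $E_1\supset\dots\supset E_{j+1}$ are nested. For $i<j$, the truncation of $u^Y$ to $[k_{i-1},k_i]$ is transported with velocity $V_i$, so it is an entropy solution. The truncation to $[k_{j-1},k_{j+1}]$ is one by (23) and Fubini's theorem. Up to constants, each Kruzhkov entropy pair of $u^Y$ is the sum of those of these truncations.

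Therefore $u^Y$ is a bounded Kruzhkov solution on $\{t\ge s\}$ for every $s>0$. Different rectangles give different solutions, because
$$\|u^Y(t_j)-u^{Y'}(t_j)\|_1=\gamma\,|Y\triangle Y'|\qquad\text{for every }j.\tag{24}$$

### The initial measure

During stage $n$ write $u^Y(t)=g(t)+\omega(t)$, where
$$g(t)=\sum_{j\le n}h_j\mathbf 1_{tV_j+\mathcal A_j+D_jT_j}.$$
The $j$-th term has mass $\gamma|T_j|\le2\gamma\varepsilon_j$. So as $t\to0$, $g(t)$ converges in $L^1$ to $g=\sum_jh_j\mathbf 1_{\mathcal A_j+D_jT_j}$.

The remainder $\omega(t)\ge0$ is supported in the boxes of generation $n$ and has mass $\gamma|Y_{n+1}|/N_n$ in each. Hence $\omega(t)\rightharpoonup\frac\gamma2\sigma$. Here $\sigma$ is the law of $\sum_j2i_j\ell_{j+2}e_j$, with the $i_j$ independent and uniform on $\{0,\dots,m_j-1\}$.

The support of $\sigma$ is covered by $N_j$ sets of diameter at most $r_j=2^{2j+4}\ell_{j+1}$, and
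$$N_jr_j\le2^{j^2+3j}.\tag{25}$$
In particular $N_jr_j^2\to0$, so $\sigma$ is singular.

The measure $u_0=g\,dx+\frac\gamma2\sigma$ does not depend on $Y$. We have
$$(u^Y-k)^+\le(g(t)-k)^++\omega(t),\qquad(u^Y-k)^-\le(g(t)-k)^-.$$
With lower semicontinuity, this gives $u^Y(t)\Rightarrow u_0$. Thus (2) holds with its initial terms.

### Proof of Theorem C

**Lemma 7.** *Consider any Lipschitz flux. Let $0\le w\in C((0,T];L^1)$ be a quasi-solution with a defect $\mu$ of finite mass. Then there is $0\le u\in C((0,\infty);L^1)$ with $u(t)=S_{t-s}u(s)$ for $0<s<t$, and $\|u(t)-w(t)\|_1\to0$ as $t\to0$.*

*Proof.* Lemma 1 and (7) give
$$\|w(t)-S_{t-s}w(s)\|_1\le2\mu((0,t]\times\mathbb R^d).$$
By contraction, $S_{t-s}w(s)$ is then Cauchy as $s\to0$, uniformly for $t$ bounded away from zero. Its limit has the required properties. ∎

The perimeter of $E_j(t)$ has a bound $\pi_j$ independent of $t$ and $Y$. For $t\le t_{j+1}$ this follows from (21). For later times it follows from the coarea formula, since the total variation of a Kruzhkov solution does not increase.

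Round the corners of $f$ to obtain a bounded Lipschitz flux $\tilde f\in C^\infty$ with
$$\sum_j\delta_j\pi_j<\infty,\qquad\delta_j=\sup_{[k_{j-1},k_j]}|\varphi|,\quad\varphi=\tilde f-f.$$
Changing $f$ to $\tilde f$ changes $q(u^Y,k)$ by a constant plus
$$\sum_j\mathbf 1_{E_j(t)}\big[\varphi(k_j\vee k)-\varphi(k_{j-1}\vee k)\big].\tag{26}$$
The same holds for $q(k,u^Y)$, with minima and the opposite sign. So $u^Y$ is a quasi-solution for $\tilde f$, with defect $2\sum_j\delta_j|\nabla_x\mathbf 1_{E_j(t)}|\,dt$.

Lemma 7 gives exact solutions $\tilde u^Y$ for $\tilde f$, and $\tilde u^Y(t)\Rightarrow u_0$. They are pairwise distinct, by (24) with $j\to\infty$.

For $d>2$, extend the flux by zero components and multiply the solutions by $\mathbf 1_{[0,1]^{d-2}}$. In every dimension, $\operatorname{supp}u_{0s}$ is covered by at most $N_j(2/r_j)^{d-2}$ sets of diameter at most $d\,r_j$. By (25), the $\psi$-cost of this cover is at most
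$$C_d\,2^{j^2+3j}\,\frac{\psi(d\,r_j)}{(d\,r_j)^{d-1}}.$$
We are free to choose each $\ell_{j+1}$, and hence $r_j$, so small that this is less than $1/j$. Then $\mathcal H^\psi(\operatorname{supp}u_{0s})=0$. ∎

### Proof of Theorem D

Keep $t_j$, $e_j$ and $Y$. Now set
$$\tau_j=t_j-t_{j+1},\qquad\ell_j=2^{-j^3},\qquad k_j=\frac1{\ell_j\ell_{j+1}},\qquad c_j=\frac{\ell_j}{\tau_j}.$$
Define $f$ by (19), and $V_j$ and $D_j$ as before. Since $\sum c_j<\infty$, the flux $f$ is Lipschitz and $f(u)=o(|u|)$. Let $\tilde f$ be a fixed mollification of $f$. Let $f_n$ be the part of the sum (19) with $j\ge n$, and put $p_n=\sum_{j\ge n}\tau_jV_j$.

During stage $n$, let $w^Y$ be the entropy solution for the flux $f_n$ that starts from $k_{n+1}\mathbf 1_{p_{n+1}+D_{n+1}Y}$. On $[0,k_{n+1}]$ we have
$$f_n(u)=V_nu+c_n(u-k_n)^+e_n.$$
So the solution has the form (23), with heights $k_n$ and $k_{n+1}-k_n$, and with $F$ the whole initial section.

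A section of length $r\ell_{n+2}$, where $r\le1$, is stretched to length
$$r\ell_{n+2}\,k_{n+1}/k_n=r\ell_n\le c_n\tau_n.$$
Hence the stage ends at $k_n\mathbf 1_{p_n+D_nY}$, and the stages join continuously. We have $w^Y(t)\Rightarrow\frac12\delta_0$ as $t\to0$, and
$$\|w^Y(t_n)-w^{Y'}(t_n)\|_1=|Y\triangle Y'|.$$

In stage $n$, the two superlevel sets of $w^Y$ are rectangles of perimeter at most $4\ell_n$. Moreover,
$$\|\tilde f-f_n\|_\infty\le C+\sum_{j<n}c_jk_j\le\frac{C}{\tau_{n-1}\ell_n}.$$
As in (26), $w^Y$ is a quasi-solution for $\tilde f$ whose defect in stage $n$ has mass at most $C\tau_n/\tau_{n-1}$. These masses are summable.

Lemma 7 therefore gives pairwise distinct nonnegative entropy solutions for $\tilde f$, all with datum $\frac12\delta_0$. A common dilation of $t$ and $x$ makes the mass equal to one. ∎
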